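# Coclosed forms on the tangent sphere bundle and the inverse problem for Weingarten hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unit tangent bundle of an oriented Riemannian $(n+1)$-manifold carries natural $n$-forms $\alpha_0,\dots,\alpha_n$. Albuquerque computed their differentials and proved that $\alpha_{n-2}$ is coclosed exactly when the metric is Einstein. We determine all coclosed combinations of the $\alpha_i$, with arbitrary smooth coefficients, in every dimension $n+1\ge3$. We then determine which regular Weingarten equations, in which ambient manifolds, become Euler–Lagrange equations after multiplication by a nonvanishing factor. Besides the known families there is exactly one more. It has Hermite coefficients and a Gaussian multiplier, and it occurs on certain conformally flat manifolds that need not be Einstein. We also characterise the closed forms of the system for $n\geq 3$ and, for odd $n\geq3$, its calibrations.

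## 1. Introduction

### Setting

Throughout, $(M,g)$ is a connected oriented smooth Riemannian manifold of dimension $n+1\ge3$, and $\pi:S\to M$ is its unit tangent bundle with the Sasaki metric. At $u\in S$ choose a positive orthonormal frame $e_0=u,e_1,\dots,e_n$, and put
$$\theta=\langle d\pi,u\rangle,\qquad \omega_a=\langle d\pi,e_a\rangle,\qquad \eta_a=\langle\nabla u,e_a\rangle\qquad(1\le a\le n).$$
The forms $\alpha_i$ of [1] are given by
$$(\omega_1+t\eta_1)\wedge\dots\wedge(\omega_n+t\eta_n)=\sum_{i=0}^n t^i\alpha_i .$$
For functions $f=(f_0,\dots,f_n)$ on an open subset of $S$, set
$$\Psi_f=\sum_i f_i\alpha_i,\qquad \Phi_f=\sum_i(-1)^if_i\,\alpha_{n-i}.$$
Then $*\Phi_f=\theta\wedge\Psi_f$. Quantities whose index is out of range are zero.

For $z\in u^\perp$ write $\omega_z=\sum z_a\omega_a$ and $\eta_z=\sum z_a\eta_a$. Let $X$ be the geodesic spray. The horizontal and vertical gradients of a function $h$ on $S$ take values in $u^\perp$ and are defined by
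$$dh=(Xh)\,\theta+\omega_{\nabla^Hh}+\eta_{\nabla^Vh}.$$

Let $W$ be the Weyl tensor, which is zero when $n=2$. Let
$$P=\frac1{n-1}\Big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2n}\,g\Big)$$
be the Schouten tensor, and let $p(u)$ be the component of $Pu$ orthogonal to $u$. The metric is Einstein exactly when $p\equiv0$.

### Previously known results

The forms $\alpha_i$ belong to a family going back to Chern; see Fu–Wannerer [10] for a modern account. Albuquerque [1] computed $d\alpha_i$ and proved that:

* $\alpha_n$ and $\alpha_{n-1}$ are always coclosed;
* $\alpha_{n-2}$ is coclosed if and only if $g$ is Einstein;
* all the $\alpha_i$ are coclosed if and only if $g$ has constant curvature.

He also asked for the conditions under which a combination of the invariant $n$-forms, with smooth coefficients, is a calibration [1, §2.4]. The case $n=2$ of the system is developed in [2]. The recent preprint [3] looks for calibrations when $n=3$ and notes that $\alpha_3$ is one over a flat base.

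Let $\sigma_i$ be the elementary symmetric functions of the principal curvatures of a hypersurface. Reilly's formulas [13] imply that every equation $\sum_{i\le k}b_i\sigma_i=0$ with constant coefficients is locally variational in a space form. The first variations of volume, area and total mean curvature give the same conclusion for $k=1$ in every manifold, and for $k=2$ in Einstein manifolds (see [1, §3]).

General criteria for the existence of a variational multiplier are due to Anderson–Duchamp [5] for quasilinear equations and to Bryant–Griffiths–Grossman [9, §1.2.3] for Monge–Ampère systems. In variable curvature, surfaces of prescribed extrinsic curvature are treated as a non-variational problem, for example in [4].

### New results

The first theorem replaces the Einstein criterion by a complete classification. A bar denotes the mean over the fibres of $\pi$.

**Theorem A.**

1. *On any open subset of $S$, the form $\Phi_f$ is coclosed if and only if*
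$$E_i:=\nabla^Vf_{i-1}-\nabla^Hf_i+(n-i)f_{i+1}\,p=0\quad(1\le i\le n),\qquad f_iW=0\quad(3\le i\le n).$$

2. *The map $\Phi_f\mapsto(\bar f_0,\dots,\bar f_{n-1},f_n)$ is a linear isomorphism from the space of coclosed forms $\Phi_f$ on $S$ onto the space of tuples $(\phi_0,\dots,\phi_{n-1},h)\in C^\infty(M)^n\times C^\infty(S)$ such that*
   * *$\phi_iW=0$ for $i\ge3$, and $hW=0$;*
   * *the 1-form $\eta_{\nabla^Hh}$ is closed on each fibre of $\pi$.*

The only differential condition on the data concerns the top coefficient, and it holds whenever $h$ is pulled back from $M$.

**Corollary.**

(i) *Suppose the $f_i$ are constant and $k$ is the largest index with $f_k\neq0$. If $k\le1$, then $\Phi_f$ is coclosed. If $k=2$, it is coclosed exactly when $g$ is Einstein. If $k\ge3$, it is coclosed exactly when $g$ has constant curvature.*

(ii) *Fix $3\le k\le n$. Then $g$ is locally conformally flat if and only if some form $\alpha_{n-k}+\sum_{j>n-k}h_j\alpha_j$ with $h_j\in C^\infty(S)$ is coclosed.*

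(iii) *If $W\ne0$ on a dense set, the coclosed forms $\Phi_f$ on $S$ are exactly those with $f_i=0$ for $i\geq3$ and*
$$f_2=\phi,\qquad f_1=d\phi(u)+\psi,\qquad f_0=\tfrac12(\nabla^2\phi-\phi\,\mathrm{Ric})(u,u)+d\psi(u)+\chi,$$
*where $\phi,\psi,\chi\in C^\infty(M)$ are arbitrary.*

Part (i) contains the three statements from [1] listed above.

For the second theorem, let $\mathcal J$ be the manifold of pairs $(u,A)$, where $u\in S$ and $A$ is a symmetric endomorphism of $u^\perp$. A hypersurface $N$ with unit normal $\nu$ has 2-jets $(\nu,\nabla\nu)\in\mathcal J$.

A smooth function $\mathcal E$ on an open subset of $\mathcal J$ is **variational** if, near each point, there is a Lagrangian of finite order whose first variation is $\int_Nh\,\mathcal E\,\mathrm{vol}_N$. Here $h$ is the normal speed of an arbitrary compactly supported variation.

A **Weingarten equation** is an equation $F(A)=0$, where $F$ is a smooth $O(n)$-invariant function on an invariant open set of symmetric matrices. Let $(u_0,A_0)\in\mathcal J$ be a regular point, meaning $F(A_0)=0$ and $dF(A_0)\ne0$. The equation is **variational at** $(u_0,A_0)$ if $\mu F$ is variational near that point for some smooth nowhere zero function $\mu(u,A)$.

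The answer involves the polynomials
$$Q_\lambda=\sum_{0\le 2j\le n}(2j-1)!!\,\lambda^j\sigma_{n-2j}=\sigma_n+\lambda\sigma_{n-2}+3\lambda^2\sigma_{n-4}+\cdots,$$
whose coefficients are of Hermite type. It also involves the following condition, in which $s=\mathrm{Scal}/(2n(n+3))$:
$$(\nabla_vP)(y,z)=ds(v)\langle y,z\rangle+ds(y)\langle v,z\rangle+ds(z)\langle v,y\rangle. \tag{S}$$
Condition (S) says that $\nabla\mathrm{Ric}$ is pure trace in Gray's decomposition [7, Ch. 16]. Such spaces are also called Sinyukov manifolds.

**Theorem B.** *A Weingarten equation $F=0$ is variational at a regular point $(u_0,A_0)$ if and only if both of the following hold. First, near $A_0$ the function $F$ is a nowhere zero multiple of*
$$Q=\sigma_k+b_{k-1}\sigma_{k-1}+\dots+b_0$$
*for some $1\le k\le n$ and constants $b_i$. Second, one of the following holds near $\pi(u_0)$:*

(a) *$k=1$;*

(b) *$k=2$ and $g$ is Einstein;*

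(c) *$g$ has constant curvature;*

(d) *$Q=Q_\lambda$ with $\lambda\neq0$, and $g$ satisfies $W=0$ and* (S).

*In cases* (a)–(c) *the function $Q$ is itself variational. In case* (d) *the function*
$$\exp\Big(\frac{s-P(u,u)}{2\lambda}\Big)\,Q_\lambda(A)$$
*is variational.*

Cases (a)–(c) are the known families. The new assertions are case (d) and the completeness of the list.

For example, let $n\ge3$. Then $\sigma_2=\text{const}$ is variational only in Einstein manifolds, and $\sigma_k=\text{const}$ with $k\ge3$ only in constant curvature. In a 3-manifold, the equation $\det A=\text{const}\ne0$ is variational exactly when (S) holds. This includes $\mathbb S^2\times\mathbb R$, $\mathbb H^2\times\mathbb R$ and some non-round metrics on $\mathbb S^3$; see Section 5.

The last theorem concerns the calibration question of [1]. Put $q=\lfloor n/2\rfloor$. Let $\Theta=(d\theta)^q$ for even $n$, and $\Theta=\theta\wedge(d\theta)^q$ for odd $n$.

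**Theorem C.** *Let $n\ge3$ and $f_i,c\in C^\infty(S)$. The form $\Psi_f+c\,\Theta$ is closed if and only if:*

1. *$c=0$ when $n$ is odd, and $c$ is constant when $n$ is even;*
2. *$g$ has constant curvature near $\pi(u)$ whenever $f(u)\ne0$;*
3. *on $\{f\neq0\}$, with $\kappa$ denoting that curvature,*
$$\nabla^Vf_{i-1}=\nabla^Hf_i\quad(1\le i\le n),\qquad Xf_i+if_{i-1}=\kappa(n-i)f_{i+1}\quad(0\le i\le n).$$

*Moreover, the comass of $\Psi_f$ at a point is*
$$\max_{t\in\mathbb R}\Big|\sum_i\binom ni f_i\cos^{n-i}t\,\sin^it\Big| .$$

A calibration is a closed form of comass at most 1, so this answers the question for odd $n\ge3$. It also answers it for even $n\geq4$ when no open subset of $M$ has constant curvature: by Wirtinger's inequality, the calibrations are then the forms $c\,(d\theta)^q$ with constant $|c|\le1/q!$. We do not compute the comass when $n$ is even and both $f$ and $c$ are nonzero.

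To my knowledge, Theorems A–C are new apart from the special cases credited above and possible overlap with [3] when $n=3$. Part (ii) of the Corollary has an intrinsic analogue: for $k\geq3$, the $\sigma_k$-curvature of the Schouten tensor is variational only in the conformally flat case (Branson–Gover [8]).

## 2. Decomposing the structure equations

For $I\subset\{1,\dots,n\}$, let $\varepsilon_I$ be obtained from $\omega_1\wedge\dots\wedge\omega_n$ by replacing $\omega_a$ with $\eta_a$ for each $a\in I$. Thus $\alpha_i=\sum_{|I|=i}\varepsilon_I$. Let $\iota_a$ be contraction with the vector dual to $\eta_a$. The *vertical degree* of a monomial is its number of $\eta$-factors.

For $a\in I$ we have $\omega_a\wedge\iota_a\varepsilon_I=\varepsilon_{I\setminus\{a\}}$. Also $(\omega_z+t\eta_z)\wedge\sum t^i\alpha_i=0$. Hence
$$\sum_a\omega_a\wedge\iota_a\alpha_k=(n-k+1)\alpha_{k-1},\qquad \omega_z\wedge\alpha_k=-\eta_z\wedge\alpha_{k-1}. \tag{1}$$

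We use the convention $R_{lkij}=\langle R(e_i,e_j)e_k,e_l\rangle$. At a given point of $S$, choose the local frame so that the forms $\langle\nabla e_a,e_b\rangle$, $1\le a,b\le n$, vanish there. At that point Cartan's equations read
$$d\theta=\sum_a\eta_a\wedge\omega_a,\qquad d\omega_a=\theta\wedge\eta_a,\qquad d\eta_a=\Omega_a:=\langle R(\cdot,\cdot)u,e_a\rangle .$$
They give $d\theta\wedge\alpha_k=0$ and the structure equation of [1]:
$$d\alpha_k=(k+1)\,\theta\wedge\alpha_{k+1}+\sum_a\Omega_a\wedge\iota_a\alpha_k. \tag{2}$$

Let $K_{ab}=R_{a0b0}$ be the Jacobi operator, and put $w_{abc}=W_{a0bc}$. The Weyl decomposition gives $R_{a0bc}=w_{abc}+\delta_{ab}p_c-\delta_{ac}p_b$, so
$$\Omega_a=-\theta\wedge\sum_bK_{ab}\omega_b+\omega_a\wedge\omega_p+\tfrac12\sum_{b,c}w_{abc}\,\omega_b\wedge\omega_c. \tag{3}$$

For a tensor $T_{abc}$ on $u^\perp$ that is skew in $b,c$, define
$$L_k(T)=\tfrac12\sum_{a,b,c} T_{abc}\,\omega_b\wedge\omega_c\wedge\iota_a\alpha_k .$$
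Call $T$ trace-free if $\sum_aT_{aab}=0$ for all $b$. The tensor $w$ is trace-free. For $z\in u^\perp$, the tensor $\hat z_{abc}=\delta_{ab}z_c-\delta_{ac}z_b$ has trace $(n-1)z$, and (1) gives
$$L_k(\hat z)=(n-k+1)\,\eta_z\wedge\alpha_{k-2}. \tag{4}$$

The next lemma is a form of Kulkarni's cancellation law for double forms [11].

**Lemma 1.** *If $k\le2$, then $L_k$ vanishes on trace-free tensors. If $3\le k\le n$, then $L_k$ is injective.*

*Proof.* Separate the terms in which $a,b,c$ are distinct:
$$L_k(T)=\sum_{\substack{b<c\\ a\ne b,c}}T_{abc}\sum_{\substack{|I|=k\\ I\supset\{a,b,c\}}}\omega_b\wedge\omega_c\wedge\iota_a\varepsilon_I\;-\sum_{|J|=k-1}\ \sum_{b\in J}\Big(\sum_{a\notin J}T_{aab}\Big)\,\omega_b\wedge\varepsilon_J .$$
For $k\le2$ the first sum is empty. The second is empty for $k\le1$ and involves only the trace for $k=2$. This proves the first claim.

In a monomial of the first sum, the index $a$ is absent and the indices $b,c$ occur twice. In a monomial of the second sum, no index is absent and only $b$ occurs twice. So all the displayed monomials are linearly independent.

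Suppose $3\le k\le n$ and $L_k(T)=0$. Then $T_{abc}=0$ for distinct $a,b,c$. For fixed $b$, the $n-1$ numbers $T_{aab}$ with $a\ne b$ have zero sum over every subset of size $n-k+1$. Since $1\le n-k+1\le n-2$, they are all equal, and hence all zero. ∎

Combining (1)–(4) with Lemma 1 gives
$$d\Psi_f\equiv\sum_{i=1}^n\eta_{E_i}\wedge\alpha_{i-1}+\sum_{k=3}^nf_k\,L_k(w)\pmod\theta . \tag{5}$$
Since $d\theta\wedge\Psi_f=0$, we also have
$$d{*\Phi_f}=-\theta\wedge d\Psi_f. \tag{6}$$

We will use the following remark several times. An identity that is polynomial in $u$ and in the projection onto $u^\perp$, and that holds on a nonempty open subset of a fibre of $\pi$, holds on the whole fibre by analyticity.

**Lemma 2.** *Let $C$ be an algebraic curvature tensor on $T_xM$. Suppose that one of the following holds for all $u$ in a nonempty open set of unit vectors:*

(i) *$C(a,u,b,c)=0$ for all $a,b,c\perp u$;*

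(ii) *the form $C(\cdot,u,\cdot,u)$ on $u^\perp$ is a multiple of the metric.*

*Then $C$ has constant sectional curvature. In particular, if $w$ vanishes on such a set, then $W_x=0$.*

*Proof.* Either condition extends to all unit vectors. Under (i), for each unit vector $a$ the symmetric form $C(a,\cdot,a,\cdot)$ on $a^\perp$ vanishes on orthogonal pairs, so (ii) holds. Under (ii), planes that share a line have the same curvature, and any two planes each share a line with a third. Finally, a trace-free curvature tensor of constant curvature is zero. ∎

## 3. Proof of Theorem A

**Part 1.** By (6), $\Phi_f$ is coclosed exactly when the right side of (5) vanishes. The stated conditions are therefore sufficient.

Conversely, suppose it vanishes, and consider its part of vertical degree $i$. For $i=1$ and $i=n$ this part is $\eta_{E_i}\wedge\alpha_{i-1}$, so $E_i=0$. For $2\le i\le n-1$, by (4) it equals
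$$L_{i+1}\Big(\frac{\hat E_i}{n-i}+f_{i+1}w\Big).$$
By Lemma 1 the argument is zero. Taking its trace gives $E_i=0$, and then $f_{i+1}w=0$. If $f_{i+1}(u)\ne0$, then $w$ vanishes near $u$, so $W_{\pi(u)}=0$ by Lemma 2.

**Part 2.** Let $\Phi_f$ be coclosed. The conditions involving $W$ follow from Part 1. The equation $E_n=0$ says that on each fibre $\eta_{\nabla^Hf_n}$ is the differential of $f_{n-1}$, so it is closed. The map is injective, because $E_i=0$ determines $f_{i-1}$ from $f_i$, $f_{i+1}$ and $\bar f_{i-1}$.

For surjectivity, take data $(\phi_0,\dots,\phi_{n-1},h)$ as in the statement and put $f_n=h$. For $i=n,\dots,1$ in turn, define $f_{i-1}$ by the Poisson equation on each fibre:
$$\operatorname{div}\nabla^Vf_{i-1}=\operatorname{div}\big(\nabla^Hf_i-(n-i)f_{i+1}p\big),\qquad \bar f_{i-1}=\phi_{i-1}.$$
Here $\operatorname{div}$ is the divergence on the fibre, a round sphere $\mathbb S^n$ whose tangent space at $u$ is $u^\perp$. The solution exists and is unique. It is smooth on $S$, because in a local orthonormal trivialisation it is given by the fixed Green operator of $\mathbb S^n$. By construction, each $\eta_{E_i}$ is coclosed on every fibre.

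Over the open set $\{W\ne0\}$, the function $h$ and the $\phi_i$ with $i\ge3$ vanish. By downward induction, so do the $f_i$ with $i\ge3$. Thus $f_iW=0$ for $i\geq3$, and (5) and (6) show that
$$\Xi:=\sum_{j=1}^n\theta\wedge\eta_{E_j}\wedge\alpha_{j-1}=-d{*\Phi_f}$$
is closed.

We show by downward induction that $E_i=0$. The sphere $\mathbb S^n$ has no nonzero harmonic 1-forms, since $n\ge2$. It therefore suffices to show that $\eta_{E_i}$ is closed on each fibre. For $i=n$ this is the hypothesis on $h$.

Let $1\le i\le n-1$, and suppose $E_j=0$ for all $j>i$. Using $d\theta\wedge\alpha_{j-1}=0$, we get
$$0=d\Xi=\sum_{j\le i}\theta\wedge\big(\eta_{E_j}\wedge d\alpha_{j-1}-d\eta_{E_j}\wedge\alpha_{j-1}\big).$$
By (2), the form $\theta\wedge\eta_{E_j}\wedge d\alpha_{j-1}$ has vertical degree $j-1$. The form $\theta\wedge d\eta_{E_j}\wedge\alpha_{j-1}$ has vertical degree at most $j+1$. So the part of vertical degree $i+1$ gives
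$$\beta\wedge\alpha_{i-1}=0,$$
where $\beta=\sum_{a<b}\beta_{ab}\,\eta_a\wedge\eta_b$ is the fibrewise differential of $\eta_{E_i}$.

Because $i-1\le n-2$, each form $\eta_a\wedge\eta_b\wedge\alpha_{i-1}$ is nonzero. In its monomials exactly the indices $a,b$ occur twice. These forms are therefore linearly independent, and $\beta=0$. This completes the induction, and $\Phi_f$ is coclosed by Part 1. ∎

**Proof of the Corollary.**

(i) For constant $f$ we have $E_i=(n-i)f_{i+1}p$. The conditions of Theorem A are therefore empty for $k\le1$. They reduce to $p=0$ for $k=2$, and to $p=0$, $W=0$ for $k\ge3$.

(ii) Here $\dim M\ge4$, so local conformal flatness is equivalent to $W=0$. Necessity follows from Part 1. If $W=0$, apply Part 2 with the datum of index $k$ equal to $(-1)^k$ and all other data zero. The recursion gives $f_i=0$ for $i>k$ and $f_k=(-1)^k$.

(iii) By density, $f_i=0$ for $i\ge3$. The remaining equations are
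$$\nabla^Vf_2=0,\qquad\nabla^Vf_1=\nabla^Hf_2,\qquad\nabla^Vf_0=\nabla^Hf_1-f_2\,(\mathrm{Ric}\,u)^\perp .$$
Integrating them in turn along the fibres gives the stated formulas. ∎

## 4. Variational operators

For a hypersurface $N$, the unit normal $\nu:N\to S$ satisfies
$$\nu^*\theta=0,\qquad\nu^*\alpha_i=\sigma_i(A)\,\mathrm{vol}_N,\qquad A=\nabla\nu .$$
The next two lemmas are versions of standard facts about Poincaré–Cartan forms and the Helmholtz conditions (compare [5, 9]). We prove them for Lagrangians of any finite order.

**Lemma 3.** *Let $\mathcal U\subset\mathcal J$ be open, with image $U\subset S$, and let $f_i\in C^\infty(U)$. Then $\mathcal E=\sum f_i\sigma_i$ is variational on $\mathcal U$ if and only if $\Phi_f$ is coclosed on $U$.*

*Proof.* Put $\Pi=\theta\wedge\Psi_f=*\Phi_f$. Consider a compactly supported variation of $N$ with normal speed $h$, and let $Y$ be the variation field of its lift $\nu$. Then $\theta(Y)=h$. Differentiating $\nu^*\theta=0$ gives $\iota_Yd\theta=-dh$ on $N$. Also
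$$\int_N\iota_Y\Pi=\int_Nh\,\mathcal E\,\mathrm{vol}_N. \tag{7}$$

If $d\Pi=0$, write $\Pi=d\Lambda$ locally. By Cartan's formula, (7) is the first variation of $\int_N\nu^*\Lambda$.

Conversely, suppose $\mathcal E$ is variational. On the symplectic space $\ker\theta$, wedging with $d\theta$ is an isomorphism from $(n-1)$-forms to $(n+1)$-forms. By (6) we can therefore write
$$d\Pi=\theta\wedge d\theta\wedge\gamma,$$
where $\gamma$ is an $(n-1)$-form in the $\omega_a,\eta_a$. Differentiating gives $(d\theta)^2\wedge\gamma=0$, which says that $\gamma$ is primitive.

Take a two-parameter variation with normal speeds $h_1,h_2$ and lifted fields $Y_1,Y_2$. The mixed partial derivatives of the action agree. By (7) and Stokes' theorem, this gives
$$0=\int_N\iota_{Y_2}\iota_{Y_1}d\Pi=\int_N(h_2\,dh_1-h_1\,dh_2)\wedge\nu^*\gamma .$$
Choose $h_2=h$ and $h_1=yh$. Then $\int_N h^2\,dy\wedge\nu^*\gamma=0$ for every function $y$ and every $h$ of small support. Hence $\nu^*\gamma=0$.

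So $\gamma_u$ vanishes on the Lagrangian plane $\eta=A\omega$ whenever $(u,A)\in\mathcal U$. By analyticity it vanishes on every Lagrangian plane. The primitive $(n-1)$-forms are an irreducible representation of the symplectic group. Those that vanish on all Lagrangian planes form an invariant subspace, which does not contain $\omega_1\wedge\dots\wedge\omega_{n-1}$ and is therefore zero. Thus $\gamma=0$. ∎

Call a function of a symmetric matrix **rank-one affine** if its second derivative in every direction $vv^T$ vanishes. Symmetric matrices have a basis of such directions, so a smooth rank-one affine function agrees locally with a rank-one affine polynomial.

An $SO(n)$-invariant rank-one affine polynomial is a linear combination of the $\sigma_i$. Indeed, on diagonal matrices it is symmetric and affine in each entry.

**Lemma 4.** *If $\mathcal E$ is variational, then each function $\mathcal E(u,\cdot)$ is rank-one affine.*

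*Proof.* Choose coordinates $(y,z)$ in which the hypersurfaces are graphs $z=z(y)$. The Euler–Lagrange expression is $G=\pm\sqrt{\det g}\;\mathcal E$, a function of $(y,z,z_i,z_{ij})$. Its linearisation $G^{ij}\partial_i\partial_j+G^i\partial_i+G_z$ is formally self-adjoint. Hence $G^i=\sum_jD_jG^{ij}$, where $D_j$ is the total derivative.

The left side contains no third derivatives, so $\sum_{j,k,l} G^{ij,kl}z_{jkl}=0$ for all symmetric $z_{jkl}$. Taking $z_{jkl}=v_jv_kv_l$ and contracting with $v_i$ shows that $G$ is rank-one affine in $(z_{ij})$.

At a fixed 1-jet, the second fundamental form is a nonzero multiple of $(z_{ij})$ plus a fixed matrix. Passing to an orthonormal frame preserves rank, and the claim follows. ∎

By Lemmas 3 and 4, Theorem A also classifies all variational functions on $\mathcal J$ that depend on $A$ only through its eigenvalues.

**Lemma 5.** *Let $Q,Q'$ be rank-one affine polynomials with $Q(A_0)=0$ and $dQ(A_0)\ne0$. If $Q'$ vanishes on $\{Q=0\}$ near $A_0$, then $Q'$ is a constant multiple of $Q$.*

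*Proof.* The quotient $Q'/Q$ extends smoothly near $A_0$. The vectors $v$ with $dQ(A_0)(vv^T)\ne0$ form a nonempty open set. So the symmetric matrices have a basis of rank-one matrices $B_j$ transverse to $\{Q=0\}$ at $A_0$.

For $A$ near $A_0$, the line $A+tB_j$ meets $\{Q=0\}$ near $A_0$. On this line $Q$ and $Q'$ are affine with a common zero, so their quotient is constant. Hence $d(Q'/Q)=0$ near $A_0$. ∎

## 5. Proof of Theorem B

**Step 1: reduction to a linear relation.** Suppose $\mu F$ is variational near $(u_0,A_0)$. Using a local frame, take the neighbourhood in the form $U\times\mathcal O$. We may assume that $\mathcal O$ is connected and that $U\subset S$ has connected fibres over a ball $B=\pi(U)$.

By Lemma 4, each $\mu(u,\cdot)F$ agrees with a rank-one affine polynomial. Let $Q$ be the one for $u=u_0$. Then $Q(A_0)=0$ and $dQ(A_0)\neq0$. Lemma 5 gives
$$\mu(u,A)F(A)=m(u)\,Q(A),$$
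where $m$ is smooth and nowhere zero.

For $\xi\in\mathfrak{so}(n)$, consider the polynomial $\frac{d}{dt}\big|_{t=0}Q(e^{t\xi}Ae^{-t\xi})$. It is rank-one affine. Since $F$ is invariant, it vanishes on $\{Q=0\}$ near $A_0$. By Lemma 5 it equals $cQ$ for a constant $c$, so
$$Q(e^{t\xi}Ae^{-t\xi})=e^{ct}Q(A).$$
The left side is bounded in $t$, which forces $c=0$. Hence $Q$ is $SO(n)$-invariant. After rescaling, $Q=\sum_{i\le k}b_i\sigma_i$ with $b_k=1$ and $k\geq1$.

**Step 2: the equations for the multiplier.** Put $V=\nabla^V\log|m|$ and $H=\nabla^H\log|m|$. By Lemma 3 and Theorem A, the function $mQ$ is variational if and only if
$$b_{i-1}V-b_iH+(n-i)b_{i+1}\,p=0\qquad(1\le i\le n) \tag{8}$$
on $U$, and in addition $W=0$ on $B$ when $k\ge3$.

**Step 3: necessity.** If $k=1$ we are in case (a), so let $k\ge2$. If $p\equiv0$ on $U$, then $g$ is Einstein on $B$. This gives (b) when $k=2$, and together with $W=0$ it gives (c) when $k\geq3$. Assume from now on that $p\not\equiv0$ on $U$.

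If $k<n$, equations (8) for $i=k+1,k,k-1$ give successively $V=0$, $H=0$ and $p=0$, a contradiction. So $k=n$. It follows that $W=0$ on $B$, this being automatic when $n=2$.

Equations (8) for $i=n$ and $i=n-1$ give
$$H=b_{n-1}V,\qquad \lambda V=-p,\qquad\text{where }\lambda:=b_{n-2}-b_{n-1}^2 .$$
Since $p\not\equiv0$, we have $\lambda\ne0$. The vertical gradient of $P(u,u)$ is $2p$, so
$$\log|m|=\frac{\psi-P(u,u)}{2\lambda}\qquad\text{for some }\psi\in C^\infty(B).$$
The equation $H=b_{n-1}V$ now reads
$$(\nabla_vP)(u,u)-d\psi(v)=2b_{n-1}P(u,v)\qquad(v\perp u). \tag{9}$$

By analyticity, (9) holds for every unit vector $u$ over $B$. Its left side is even in $u$ and its right side is odd, so both vanish. As $p\not\equiv0$, we conclude that $b_{n-1}=0$ and $H=0$. Equations (8) then reduce to
$$b_{i-1}=\lambda(n-i)\,b_{i+1}\qquad(1\le i\le n). \tag{10}$$
Together with $b_n=1$, this says exactly that $Q=Q_\lambda$.

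It remains to derive (S). Define a vector-valued quadratic map $\tau$ on each tangent space by
$$\langle\tau(u),v\rangle=(\nabla_vP)(u,u)-d\psi(v)|u|^2 .$$
Since the left side of (9) vanishes, $\tau(u)$ is parallel to $u$. In coordinates, $u_i\tau_j=u_j\tau_i$, so $u_i$ divides $\tau_i$. Hence $\tau(u)=2\beta(u)u$ for a linear form $\beta$. Polarising gives
$$(\nabla_vP)(y,z)=d\psi(v)\langle y,z\rangle+\beta(y)\langle v,z\rangle+\beta(z)\langle v,y\rangle .$$
The two traces of this identity are
$$d\operatorname{tr}P=(n+1)\,d\psi+2\beta,\qquad \operatorname{div}P=d\psi+(n+2)\beta .$$
They are equal by the contracted Bianchi identity. Hence $\beta=d\psi$ and $d\operatorname{tr}P=(n+3)\,d\psi$. Since $\operatorname{tr}P=\mathrm{Scal}/(2n)$, we get $d\psi=ds$. This proves (S), and we are in case (d).

**Step 4: sufficiency.** In cases (a)–(c), the function $m=1$ satisfies the conditions of Step 2. In case (d), take $m=\exp\big((s-P(u,u))/(2\lambda)\big)$. Then $V=-p/\lambda$, and (S) gives $H=0$. So (8) follows from the recursion (10) for the coefficients of $Q_\lambda$. ∎

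**Examples for case (d).** The products $\mathbb S^n\times\mathbb R$, $\mathbb H^n\times\mathbb R$ and $\mathbb S^j\times\mathbb H^{n+1-j}$, with curvatures $\pm1$, have $W=0$ and $\nabla P=0$. They satisfy (S) and are not Einstein.

There are also compact examples with nonconstant scalar curvature. For $\epsilon>0$, let $r$ solve
$$r''=-r-2\epsilon r^3,\qquad r(0)=0,\quad r'(0)=1,$$
so that $r'^2=1-r^2-\epsilon r^4$. At $0$ and at its next zero, $r$ is odd about that point and has derivative $\pm1$. Therefore $g=dt^2+r^2g_{\mathbb S^n}$ is a smooth conformally flat metric on $\mathbb S^{n+1}$.

Its tangential and radial sectional curvatures are $1+\epsilon r^2$ and $1+2\epsilon r^2$. With $\zeta=r\,dt$, we have
$$P=\tfrac12(1+\epsilon r^2)\,g+\epsilon\,\zeta\otimes\zeta,\qquad\nabla\zeta=r'g,\qquad ds=\epsilon r'\zeta .$$
Differentiating $P$ gives (S).

## 6. Proof of Theorem C

**The coefficient $c$.** Suppose $\Psi_f+c\,\Theta$ is closed. Since $d\theta\wedge\Psi_f=0$, we have $d\theta\wedge d\Psi_f=0$, and hence $d\theta\wedge d(c\,\Theta)=0$.

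For odd $n$, reducing modulo $\theta$ gives $c\,(d\theta)^{q+2}=0$. As $q+2\le n$, this forces $c=0$. For even $n$ we get $dc\wedge(d\theta)^{q+1}=0$. As $q+1\le n-1$, this forces $dc=0$. So the form is closed if and only if condition 1 holds and $d\Psi_f=0$.

**The form $\Psi_f$.** At a point $u$, choose the frame to diagonalise the Jacobi operator $K$, with eigenvalues $K_a$. By (2) and (3), the coefficient of $\theta\wedge\varepsilon_J$ in $d\Psi_f$, for $|J|=i$, is
$$Xf_i+if_{i-1}-f_{i+1}\sum_{a\notin J}K_a. \tag{11}$$
The remaining part of $d\Psi_f$ is given by (5).

Suppose $d\Psi_f=0$. If $f_{i+1}(u)\ne0$ for some $1\le i\le n-1$, then (11) shows that all sums of $n-i$ of the $K_a$ coincide. So $K$ is scalar at $u$.

Such points are dense in the open set $\{f\ne0\}$. Indeed, on any open set where $f_2,\dots,f_n$ vanish, (11) with $i=2$ and then $i=1$ gives $f_1=f_0=0$. By continuity, $K$ is scalar throughout $\{f\ne0\}$. Lemma 2 and Schur's theorem now give condition 2.

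Where the curvature is a constant $\kappa$, we have $p=0$, $w=0$ and $K_a=\kappa$. There the vanishing of (5) and (11) is exactly condition 3.

Conversely, conditions 2 and 3 give $d\Psi_f=0$ on $\{f\ne0\}$. The same holds trivially on the interior of $\{f=0\}$. The union of these two sets is dense, so $d\Psi_f=0$ everywhere.

**The comass.** Fix a point. Let $T$ be the symmetric $n$-linear form on $\mathbb R^2$ that takes the value $f_i$ on $n-i$ copies of $(1,0)$ and $i$ copies of $(0,1)$. Let $C$ be the maximum in the statement, so that $C=\max_{|z|=1}|T(z,\dots,z)|$. Banach's theorem [6] says that a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Thus
$$|T(z_1,\dots,z_n)|\le C\,|z_1|\cdots|z_n|\qquad(z_j\in\mathbb R^2).$$

Since $\Psi_f$ does not involve $\theta$, it suffices to consider $n$-planes in $\ker\theta$. A dense set of these are graphs $\eta=A\omega$, where $A$ is an arbitrary real matrix. Let $\zeta_1,\dots,\zeta_n$ be the complex eigenvalues of $A$, and extend $T$ complex multilinearly. On a unit $n$-vector spanning the graph, $\Psi_f$ has absolute value
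$$\frac{\big|\sum f_i\sigma_i(A)\big|}{\det(I+A^TA)^{1/2}}=\frac{\big|T\big((1,\zeta_1),\dots,(1,\zeta_n)\big)\big|}{\det(I+A^TA)^{1/2}} .$$

Non-real eigenvalues occur in conjugate pairs. For real vectors $x,y$ we have
$$T(x+\sqrt{-1}\,y,\;x-\sqrt{-1}\,y,\dots)=T(x,x,\dots)+T(y,y,\dots).$$
Applying this to each pair bounds the numerator by $C\prod_j(1+|\zeta_j|^2)^{1/2}$.

For the denominator, put $A$ in triangular form by a unitary change of basis. By the Cauchy–Binet formula, $\det(I+A^*A)$ is the sum of the squared moduli of all minors of $A$, including the empty one. The principal minors alone contribute $\prod_j(1+|\zeta_j|^2)$. So the comass is at most $C$.

Finally, consider the plane spanned by the vectors $\cos t\;e_a^H+\sin t\;e_a^V$, where $e_a^H$ and $e_a^V$ are the horizontal and vertical lifts of $e_a$. On it $\Psi_f$ takes the value $\sum\binom nif_i\cos^{n-i}t\,\sin^it$. Hence the comass equals $C$. ∎

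The reduction of the comass to the norm of $T$ is also an instance of Morgan's torus lemma [12].
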